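\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ass}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\vt}{\vartheta}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The isoperimetric problem in warped cylinders]
{The isoperimetric problem in warped cylinders with stable slices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q20, 53C21, 53C42, 53E10}
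\keywords{isoperimetric problem, warped products, inverse mean curvature flow}

\begin{abstract}
We study the isoperimetric problem for metrics $\bar g=dr^{2}+\vt^{2}(r)\sigma$
with increasing $\vt$ and a closed $n$-dimensional fibre satisfying
$\Ric_{\sigma}\geq(n-1)\sigma$. We prove that the coordinate slices have least
area among all competitors enclosing the same volume, provided that
$\vt'^{2}-\vt\vt''\leq1$, and we determine the cases of equality. For the round
fibre the condition expresses the stability of the slices, so it is also
necessary. For increasing warping functions this removes from the theorem of
Guan, Li and Wang both the lower bound on $\vt'^{2}-\vt\vt''$ and the
restriction to graphs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the isoperimetric inequality
\begin{equation}\label{iso}
|\Omega|\geq|B_{r_{0}}|\quad\Longrightarrow\quad P(\Omega)\geq|S_{r_{0}}|
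\end{equation}
in a warped cylinder with metric $dr^{2}+\vt^{2}(r)\sigma$. Here $S_{r_{0}}$ is
the slice $\{r=r_{0}\}$, $B_{r_{0}}$ is the region below it and $P$ denotes the
perimeter. The hypotheses are collected in \ref{assA} and \ref{assB}. If the
fibre is the unit sphere, then \eqref{iso} can only hold when the slice is
stable, that is, when $\vt'^{2}-\vt\vt''\leq1$. The question is whether the
stability of all slices is already enough. For Euclidean space with a radial
density the corresponding statement is the log-convex density conjecture, proved
by Chambers \cite{Ch}. For warped metrics in complete generality it is false, as
Morgan \cite{Mo16} showed by a surface of revolution. As far as we know, the
case of increasing $\vt$ has remained open.

The known positive results need more than stability. Surfaces of revolution with
decreasing Gauss curvature were treated in \cite{BC} and \cite{MHH}. Bray
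\cite{Br} solved the problem in the Schwarzschild manifold, and Bray and Morgan
\cite{BM} extended his comparison with a cone to spaces with $\vt''\geq0$ and
$0\leq\vt'\leq1$. Brendle \cite{Bre} classified the closed embedded hypersurfaces
of constant mean curvature when the scalar curvature is non-increasing in $r$.
This sub-static condition involves $\vt'''$, and a condition of the same kind
underlies the recent extension to radial densities by Bai and Xia \cite{BX}. The
results closest to ours concern graphs over the fibre. Montiel \cite{Mon} showed
that under the stability condition graphs of constant mean curvature are
umbilic. Guan, Li and Wang \cite{GLW} used a volume preserving flow to prove
\eqref{iso} for graphs, assuming
\begin{equation}\label{GLW}
0\leq\vt'^{2}-\vt\vt''\leq1 .
\end{equation}
The lower bound enters through their gradient estimate. Their argument leaves
open whether it is needed, and whether a competitor which is not a graph can do
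better.

A similar setting appears in Scheuer's work \cite{Sch} on the inverse mean curvature
flow in warped cylinders. There the ambient space is not required to resemble
one fixed space form and may switch between regimes of different curvature. The
geometry is read off along the spherical solutions of the flow, which serve as
barriers, and the deviation from constant curvature is carried by the single
function
\begin{equation}\label{theta}
\theta=\frac{\vt''}{\vt}+k,\qquad\text{where}\qquad k=\frac{1-\vt'^{2}}{\vt^{2}} .
\end{equation}
The same function is relevant to \eqref{iso}. Stability means $\theta\geq0$,
and then $k$ decreases along the spherical flow. We run the flow backwards from
the given slice and compare it with the flow for which $k$ is frozen at its
initial value. This allows us to replace the inside of the slice by a ball of
constant curvature $k(r_{0})$ in such a way that every competitor improves
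relative to the slice. In the resulting manifold all sectional curvatures are at
most $k(r_{0})$, and there we conclude by symmetrization and the method of
Almgren \cite{Al} and Kleiner \cite{Kl}. Only the rotationally symmetric
solutions of the flow enter; the parabolic estimates of \cite{Sch} are not used.
The idea of comparing with a model which is tangent along the given slice is due
to Bray \cite{Br}.

We now list the hypotheses. The first one fixes the class of ambient spaces.

\begin{ass}\label{assA}
Let $(F,\sigma)$ be a closed connected Riemannian manifold of dimension $n\geq2$
with $\Ric_{\sigma}\geq(n-1)\sigma$. Let $N=[R_{0},R_{1})\times F$,
$R_{1}\leq\infty$, carry the metric
\begin{equation}
\bar g=dr^{2}+\vt^{2}(r)\sigma ,
\end{equation}
where $\vt\in C^{\infty}([R_{0},R_{1}))$ satisfies $\vt>0$ and $\vt'>0$ in
$(R_{0},R_{1})$.
\end{ass}

We allow $\vt(R_{0})=0$, in which case $N$ has a pole or a singular tip. A
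\emph{region} is a set $\Omega$ of finite perimeter contained in some $B_{r}$,
$r<R_{1}$. If $\vt(R_{0})>0$, competitors have to enclose the inner boundary, as
usual: $P(\Omega)$ includes the area of the part of $\{r=R_{0}\}$ on which the
trace of $\Omega$ vanishes. Sets which differ by a null set are identified.

The second hypothesis is the upper bound in \eqref{GLW}.

\begin{ass}\label{assB}
In $(R_{0},R_{1})$ we have $\theta\geq0$, that is, $\vt'^{2}-\vt\vt''\leq1$.
\end{ass}

Equivalently, $k$ is non-increasing. Thus every non-increasing function $k$ of
the area radius gives an example, by solving $\vt'=\sqrt{1-k\vt^{2}}$. The
choice $k=m\vt^{-n-1}-\kappa$, $m\geq0$, yields the Schwarzschild manifolds with
arbitrary cosmological constant. For an example outside the results quoted
above, let $k$ vanish near the pole and then descend in short steps through the
values $-1,-2,\dots$. This is a Hadamard manifold with $\vt'>1$ after the first
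step, in which the lower bound in \eqref{GLW} fails at every step and the scalar
curvature is not monotone.

Our main result is the following.

\begin{thm}\label{main}
Let $(N,\bar g)$ satisfy Assumption \ref{assA} and let $r_{0}\in(R_{0},R_{1})$.

(i) Suppose that
\begin{equation}\label{one}
k\geq k(r_{0})\ \text{ in }(R_{0},r_{0}]\qquad\text{and}\qquad
-\frac{\vt''}{\vt}\leq k(r_{0})\ \text{ in }[r_{0},R_{1}).
\end{equation}
Then \eqref{iso} holds for every region $\Omega$.

(ii) Under Assumption \ref{assB}, \eqref{iso} holds for every $r_{0}$ and every
region $\Omega$. If $|\Omega|\geq|B_{r_{0}}|$ and $P(\Omega)=|S_{r_{0}}|$, then
either $\Omega=B_{r_{0}}$, or else $F$ is the unit sphere and $\Omega$ is
bounded by a geodesic sphere lying in an annulus $\{r_{1}\leq r\leq r_{2}\}$ of
constant curvature, where $r_{1}<r_{0}<r_{2}$.

(iii) If $F$ is the unit sphere and \eqref{iso} holds for every $r_{0}$ and
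every region, then Assumption \ref{assB} is satisfied.
\end{thm}

\begin{rem}
For rotationally symmetric metrics with $\vt'>0$, parts (ii) and (iii) say that
all slices are isoperimetric if and only if all slices are stable. Part (iii) is
well known and is included for completeness. The second alternative in (ii) does
occur, since a slice in the interior of an annulus of constant curvature can be
moved without changing area or volume. There is no conflict with the example in
\cite{Mo16}. If $\vt'\geq0$, strict stability forces the curvature to be largest
at the pole by \eqref{kprime} below, whereas in that example the small
isoperimetric regions lie away from the pole.
\end{rem}

\section{Setting, notation and general facts}

We write $\omega_{n}=|\Sp^{n}|$. The mean curvature $H$ is the sum of the
principal curvatures with respect to the outward normal, and $A$ is the second
fundamental form.

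\subsection*{Rotationally symmetric spaces}

Let $F=\Sp^{n}$. The sectional curvature of a plane $\Pi$ is
\begin{equation}\label{sec}
\bar K(\Pi)=k-\theta\,|\partial_{r}^{\Pi}|^{2},
\end{equation}
where $\partial_{r}^{\Pi}$ is the orthogonal projection of $\partial_{r}$ onto
$\Pi$, cf.\ \cite[Sec.~2]{Sch}. So it lies between the tangential curvature $k$
and the radial curvature $k-\theta=-\vt''/\vt$. Differentiating \eqref{theta}
gives
\begin{equation}\label{kprime}
k'=-2\,\frac{\vt'}{\vt}\,\theta .
\end{equation}

For $c\in\R$ let $\M_{c}$ be the simply connected space form of dimension $n+1$
and curvature $c$. Its warping function $\sn_{c}$ solves $y''+cy=0$ with
$y(0)=0$ and $y'(0)=1$, and it satisfies $y'^{2}=1-cy^{2}$.

\subsection*{Evolution equations}

The slices are umbilic with
\begin{equation}
H=n\frac{\vt'}{\vt}=n\sqrt{\vt^{-2}-k}.
\end{equation}
Hence the inverse mean curvature flow $\dot x=H^{-1}\nu$ through $S_{r_{0}}$
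consists of the slices $S_{\Theta(t)}$, where
\begin{equation}\label{flow}
\vt(\Theta(t))=\vt(r_{0})e^{t/n},\qquad
\dot\Theta=\frac{1}{n\sqrt{\vt(r_{0})^{-2}e^{-2t/n}-k(\Theta)}} ,
\end{equation}
cf.\ \cite[Sec.~3]{Sch}. As $t$ decreases from $0$, $\Theta(t)$ sweeps out
$(R_{0},r_{0}]$. By \eqref{kprime} we have
$\frac{d}{dt}k(\Theta)=-\frac{2}{n}\theta$.

Let $I(v)$ be the area of the boundary of a ball of volume $v$ in $\M_{c}$. If
$c>0$, we use this definition up to the volume of the hemisphere and continue
$I$ as a constant. Along the spherical flow in $\M_{c}$ the area $a$ and the
volume $v$ satisfy $\dot a=a$ and $\dot v=a/H$. Therefore
\begin{equation}\label{profile}
I'\geq0,\qquad
\frac{I'^{2}}{n^{2}}+c=\Big(\frac{\omega_{n}}{I}\Big)^{2/n}
\qquad\text{in }(0,\infty).
\end{equation}
The function $I$ is concave, continuous in $[0,\infty)$ with $I(0)=0$, and of
class $C^{1}$ in $(0,\infty)$.

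\subsection*{Symmetrization}

Let $J$ be an open interval and $\vt$ a positive, locally Lipschitz function on
$J$. For $E\subset J\times F$ let $E_{r}\subset F$ be its slices and put
$x(r)=|E_{r}|_{\sigma}/|F|$. Define $E^{*}\subset J\times\Sp^{n}$ to be the set
whose slice at $r$ is the cap of measure $x(r)\omega_{n}$ about a fixed point of
$\Sp^{n}$. Both cylinders carry the warping function $\vt$.

Let $\mathcal I(x)$ be the boundary area of such a cap, divided by $\omega_{n}$.
The L\'evy--Gromov inequality \cite[App.~C]{Gr} states that
\begin{equation}\label{LG}
P_{\sigma}(U)\geq|F|\;\mathcal I\big(|U|_{\sigma}/|F|\big)
\qquad\text{for all }U\subset F .
\end{equation}
If equality holds for some $U$ with $0<|U|_{\sigma}<|F|$, then $F$ is the unit
sphere, see \cite{CM}. The next lemma is standard, cf.\ \cite{MHoH}. We recall
the argument because we need the last assertion.

\begin{lemma}\label{sym}
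If $E$ has finite perimeter in $J\times F$, then
\begin{equation}\label{symineq}
\frac{P(E^{*})}{\omega_{n}}\leq\frac{P(E)}{|F|},
\end{equation}
and the volumes of $E^{*}$ and $E$ in any range of $r$ have the ratio
$\omega_{n}/|F|$. If equality holds in \eqref{symineq} and $0<x<1$ on a set of
positive measure, then $F$ is the unit sphere.
\end{lemma}

\begin{proof}
The claim about volumes follows from Fubini's theorem. Split the normal of the
reduced boundary into its radial part $\nu_{r}$ and its remaining part $\nu'$,
and push measures forward to $J$ by the coordinate $r$. By the divergence
theorem, applied to the fields $q(r)\partial_{r}$, the image of
$\nu_{r}\,d\mathcal H^{n}$ is $-|F|\vt^{n}Dx$. By the coarea formula the image of
$|\nu'|\,d\mathcal H^{n}$ is $\vt^{n-1}P_{\sigma}(E_{r})\,dr$. Hence $P(E)/|F|$
is at least the total variation of the vector measure
\[
\big(\vt^{n}Dx,\ \vt^{n-1}|F|^{-1}P_{\sigma}(E_{r})\,dr\big).
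\]
By \eqref{LG} this is at least the total variation of
$(\vt^{n}Dx,\,\vt^{n-1}\mathcal I(x)\,dr)$, with equality only if equality holds
in \eqref{LG} for almost every slice. The latter total variation is
$P(E^{*})/\omega_{n}$. Indeed, if the polar angle on $\Sp^{n}$ is replaced by
the normalized measure of the corresponding cap, then $E^{*}$ is the subgraph of
the function $x$.
\end{proof}

In the setting of Assumption \ref{assA} we use the lemma with $J=(R_{0},R_{1})$
if $\vt(R_{0})=0$. Otherwise we continue $\vt$ as a constant to $r<R_{0}$ and
apply the lemma to $\Omega\cup\{r\leq R_{0}\}$, whose perimeter is $P(\Omega)$.

\section{The comparison manifold}

In this section $F=\Sp^{n}$, we assume \eqref{one}, and we put $c=k(r_{0})$.

\subsection*{Barriers}

Since $1-c\,\vt(r_{0})^{2}=\vt'(r_{0})^{2}>0$, there is $s_{0}>0$ such that
$\sn_{c}'>0$ in $[0,s_{0}]$ and
\[
\sn_{c}(s_{0})=\vt(r_{0}),\qquad\sn_{c}'(s_{0})=\vt'(r_{0}).
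\]
Put $r_{*}=r_{0}-s_{0}$ and define
\begin{equation}
\tvt(r)=
\begin{cases}
0,& r\leq r_{*},\\
\sn_{c}(r-r_{*}),& r_{*}\leq r\leq r_{0},\\
\vt(r),& r_{0}\leq r<R_{1}.
\end{cases}
\end{equation}
Let $\tilde N$ be the manifold $[r_{*},R_{1})\times\Sp^{n}$ with a pole at
$r_{*}$ and the metric $\tilde g=dr^{2}+\tvt^{2}\sigma$. The function $\tvt$ is
of class $C^{1}$ in $[r_{*},R_{1})$ with $\tvt'>0$. By the second condition in
\eqref{one} we have
\begin{equation}\label{upper}
\tvt''+c\,\tvt\geq0
\end{equation}
on both sides of $r_{0}$. The set $\tilde B=\{r<r_{0}\}\subset\tilde N$ is a
ball of $\M_{c}$, so that
\begin{equation}\label{ball}
I(|\tilde B|_{\tilde g})=|S_{r_{0}}|,\qquad
I'(|\tilde B|_{\tilde g})=n\frac{\vt'}{\vt}(r_{0})>0 .
\end{equation}

\begin{lemma}\label{barrier}
For $r\in(R_{0},r_{0}]$ we have $\tvt(r)\leq\vt(r)$. Equality holds if and only
if $k=c$ in $[r,r_{0}]$.
\end{lemma}

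\begin{proof}
Let $\Theta$ and $\tilde\Theta$ be the spherical flows through $r_{0}$ in $N$
and in $\tilde N$, for $t\leq0$. Both satisfy \eqref{flow}, the second one with
$k$ replaced by $c$. Since $k\geq c$, we get
$\dot\Theta\geq\dot{\tilde\Theta}$, and hence
$\Theta(t)\leq\tilde\Theta(t)$. Equality holds exactly when $k=c$ in
$[\Theta(t),r_{0}]$. Writing $r=\Theta(t)$, we obtain
\[
\tvt(r)\leq\tvt(\tilde\Theta(t))=\vt(r_{0})e^{t/n}=\vt(r).
\]
The case of equality follows, because $\tilde\Theta(t)>r_{*}$ and $\tvt$ is
strictly increasing in $[r_{*},r_{0}]$.
\end{proof}

\subsection*{Area and volume estimates}

To a region $\Omega\subset N$ we assign the set
\begin{equation}
\tilde\Omega=\big(\Omega\cup\{r\leq R_{0}\}\big)\cap\{r>r_{*}\}\subset\tilde N .
\end{equation}
So if $r_{*}<R_{0}$ we fill in the hole, and if $r_{*}>R_{0}$ we discard the
part of $\Omega$ below $r_{*}$.

\begin{lemma}\label{transfer}
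We have $P_{\tilde g}(\tilde\Omega)\leq P(\Omega)$ and
\begin{equation}\label{volume}
|\tilde\Omega|_{\tilde g}-|\tilde B|_{\tilde g}
=|\Omega|-|B_{r_{0}}|
+\int_{B_{r_{0}}\setminus\Omega}\Big(1-\frac{\tvt^{n}}{\vt^{n}}\Big)\,d\vol_{\bar g},
\end{equation}
where the integrand is non-negative.
\end{lemma}

\begin{proof}
By Lemma \ref{barrier} we have $\tilde g\leq\bar g$ wherever both metrics are
defined. The pole of $\tilde N$ is a single point and does not contribute to the
perimeter. If $r_{*}<R_{0}$, then $0<\tvt(R_{0})\leq\vt(R_{0})$, and the part of
the boundary of $\tilde\Omega$ in $\{r=R_{0}\}$ is the part of the inner
boundary which is counted in $P(\Omega)$. This proves the first claim.

The metrics agree in $\{r\geq r_{0}\}$, and therefore
\[
|\tilde\Omega|_{\tilde g}-|\tilde B|_{\tilde g}
=|\Omega\setminus B_{r_{0}}|
-\int_{B_{r_{0}}\setminus\Omega}\frac{\tvt^{n}}{\vt^{n}}\,d\vol_{\bar g}.
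\]
Subtracting
$|\Omega|-|B_{r_{0}}|=|\Omega\setminus B_{r_{0}}|-|B_{r_{0}}\setminus\Omega|$
gives \eqref{volume}.
\end{proof}

\section{The isoperimetric inequality}

It remains to compare $\tilde N$ with $\M_{c}$. We shift $r$ so that the pole is
at $0$, and consider metrics
\begin{equation}\label{psi}
dr^{2}+\psi^{2}\sigma\ \text{ on }[0,R)\times\Sp^{n},\qquad
\psi=\sn_{c}\text{ in }[0,s_{0}],\qquad\psi'>0,\qquad\psi''+c\psi\geq0,
\end{equation}
where $\psi$ is of class $C^{1}$ and its restriction to $[s_{0},R)$ is smooth.
The function $\psi'^{2}+c\psi^{2}$ is non-decreasing and equals $1$ at the pole.
Thus the tangential curvature is at most $c$, and by \eqref{sec} so are all
sectional curvatures.

The group $O(n)$ acts by the rotations which fix the centre of the caps used in
Lemma \ref{sym}. Its fixed point set is a geodesic through the pole, which we
call the axis. A set is called \emph{bounded} if its closure is compact, and
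\emph{symmetric} if $E=E^{*}$.

\subsection*{Curvature estimates}

The first lemma replaces the Gauss map in Almgren's argument. It could also be
deduced from the sharp Sobolev inequality on $\Sp^{n}$.

\begin{lemma}\label{area}
Let $\psi$ be smooth. Let $\Sigma$ be a smooth, closed, connected, embedded and
$O(n)$-invariant hypersurface of constant mean curvature $H$ which meets the
axis. Then $\lambda=H^{2}/n^{2}+c$ is positive and
\begin{equation}\label{areaineq}
\lambda^{n/2}|\Sigma|\geq\omega_{n}.
\end{equation}
If equality holds, then every plane tangent to $\Sigma$ has ambient sectional
curvature $c$.
\end{lemma}

\begin{proof}
The profile curve of $\Sigma$ is an arc with both ends on the axis. So the
induced metric has the form $ds^{2}+\rho(s)^{2}\sigma_{\Sp^{n-1}}$,
$0\leq s\leq\ell$, with $\rho'(0)=1$ and $\rho'(\ell)=-1$. Put
\[
a=\frac{1-\rho'^{2}}{\rho^{2}},\qquad b=-\frac{\rho''}{\rho}.
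\]
For an orthonormal tangent frame the Gauss equation gives
\begin{equation}\label{gauss}
(n-1)\big(2b+(n-2)a\big)=\Scal_{\Sigma}
=\sum_{i\neq j}\bar K(e_{i},e_{j})+H^{2}-|A|^{2}\leq n(n-1)\lambda .
\end{equation}
Let $G=\{s\in(0,\ell):a>0,\ b>0\}$. Since $\rho'$ passes from $1$ to $-1$,
\begin{equation}\label{degree}
\begin{split}
\int_{G}b\,a^{\frac{n-2}{2}}\rho^{n-1}\,ds
&\geq\int_{\{|\rho'|<1\}}(1-\rho'^{2})^{\frac{n-2}{2}}(-\rho'')\,ds\\
&=\int_{-1}^{1}(1-y^{2})^{\frac{n-2}{2}}\,dy=\frac{\omega_{n}}{\omega_{n-1}} .
\end{split}
\end{equation}
In particular $G$ is not empty, so $\lambda>0$. On $G$, \eqref{gauss} and the
inequality of arithmetic and geometric means yield
$b^{2}a^{n-2}\leq\lambda^{n}$. As
$|\Sigma|=\omega_{n-1}\int_{0}^{\ell}\rho^{n-1}ds$, this proves
\eqref{areaineq}.

In case of equality $G$ has full measure and $b^{2}a^{n-2}=\lambda^{n}$ on $G$.
Then equality holds in \eqref{gauss} almost everywhere, hence everywhere. This
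forces $\bar K(e_{i},e_{j})=c$ for every orthonormal tangent frame.
\end{proof}

We use the regularity theory for sets which satisfy
$P(E)\leq P(E')+\Lambda|E\triangle E'|$ for all $E'$ that differ from $E$ only in
a small ball, see \cite[Part~III]{Ma} and \cite{Mo03}. In a smooth manifold of
dimension $n+1$ such a set has an open representative whose boundary is a
$C^{1,\alpha}$ hypersurface outside a closed singular set of Hausdorff dimension
at most $n-7$. The tangent cones at boundary points minimize perimeter, and a
point is regular if one of them is a half-space.

\begin{lemma}\label{minimizer}
Let $\psi$ be smooth and let $E$ be a bounded symmetric set of positive volume.
Let $\Phi$ be of class $C^{1}$ near $|E|$, and suppose that $E$ minimizes
$P-\Phi(|\cdot|)$ among the sets which differ from it only in a small ball. Then
$\partial E$ is smooth with constant mean curvature $\Phi'(|E|)$, and it has a
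component which meets the axis.
\end{lemma}

\begin{proof}
The theory just quoted applies. The singular set is $O(n)$-invariant and the
orbits off the axis have dimension $n-1$, so it is contained in the axis. A
tangent cone at a boundary point on the axis is an $O(n)$-invariant minimizing
cone in $\R^{n+1}$. Off the axis its boundary consists of circular cones about
the axis with vanishing mean curvature. As $n\geq2$, the only such cone is the
hyperplane orthogonal to the axis. So the tangent cone is a half-space, and
there are no singular points. The first variation gives $H=\Phi'(|E|)$, and
elliptic regularity gives smoothness.

The slices of $E$ are caps about the axis, so $E$ contains points of the axis.
Being bounded, it does not contain the whole axis. Hence $\partial E$ meets the
axis.
\end{proof}

\subsection*{Optimal estimates}

The following proposition is the generalized Cartan--Hadamard inequality for a
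rotationally symmetric metric. We claim no priority for it. The proof follows
Kleiner \cite{Kl}, with a penalization in place of the isoperimetric profile,
and it makes the paper independent of results on general Cartan--Hadamard
manifolds.

\begin{prop}\label{CH}
For a metric as in \eqref{psi}, every bounded set $E$ of finite perimeter
satisfies
\begin{equation}\label{CHineq}
P(E)\geq I(|E|).
\end{equation}
If $\psi$ is smooth, $|E|>0$ and equality holds, then $\psi=\sn_{c}$ in
$[0,r_{+}]$, where $r_{+}$ is the essential supremum of $r$ on $E$.
\end{prop}

\begin{proof}
For $\eps>0$ put
\[
\Phi(v)=I(v+\eps)-I(\eps),\qquad\Lambda=I'(\eps).
\]
Then $\Phi\in C^{1}([0,\infty))$, $\Phi(0)=0$ and $0\leq\Phi'\leq\Lambda$. To
obtain \eqref{CHineq} it suffices to prove $P(E)\geq\Phi(|E|)$ and to let
$\eps\to0$.

We first modify the metric. Let $E\subset\{r<R'\}$ with $s_{0}<R'<R$, and fix
$L>0$ with $nL>\Lambda$ and $-L^{2}\leq c$. For small $\delta>0$ choose smooth
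functions $K_{\delta}\leq c$ on $[0,\infty)$, bounded uniformly in $\delta$,
with
\[
K_{\delta}=
\begin{cases}
c&\text{in }[0,s_{0}],\\
-\psi''/\psi&\text{in }[s_{0}+\delta,R'],\\
-L^{2}&\text{in }[R'+\delta,\infty).
\end{cases}
\]
Let $\psi_{\delta}''+K_{\delta}\psi_{\delta}=0$ with $\psi_{\delta}(0)=0$ and
$\psi_{\delta}'(0)=1$. Then $\psi_{\delta}\to\psi$ in $C^{1}([0,R'])$, so the
perimeter and the volume of $E$ converge. For small $\delta$ we have
$\psi_{\delta}'>0$ everywhere, and $\psi_{\delta}'/\psi_{\delta}\to L$ as
$r\to\infty$. We may therefore assume that $\psi$ is smooth on $[0,\infty)$ and
that $n\psi'/\psi>\Lambda$ for $r\geq R''$, where $R''>R'$.

Suppose that $P(E)<\Phi(|E|)$. The functional
$\mathcal G=P-\Phi(|\cdot|)$ attains its minimum among the subsets of
$\{r\leq R''+1\}$ at some set $E_{0}$. The minimum is negative, so $|E_{0}|>0$.
By Lemma \ref{sym} we may take $E_{0}$ symmetric. The divergence theorem for
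$\partial_{r}$ gives
\[
\mathcal G\big(E_{0}\cap\{r<R''\}\big)\leq\mathcal G(E_{0})
-\int_{E_{0}\cap\{r>R''\}}\Big(n\frac{\psi'}{\psi}-\Lambda\Big).
\]
Hence $E_{0}\subset\{r\leq R''\}$, and Lemma \ref{minimizer} applies. With
$v=|E_{0}|$, the boundary of $E_{0}$ has mean curvature $H=I'(v+\eps)$. By
\eqref{profile},
\[
\lambda=\frac{H^{2}}{n^{2}}+c=\Big(\frac{\omega_{n}}{I(v+\eps)}\Big)^{2/n}.
\]
Applying Lemma \ref{area} to a component which meets the axis, we obtain
\[
P(E_{0})\geq I(v+\eps)>\Phi(v).
\]
This contradicts $\mathcal G(E_{0})<0$ and proves \eqref{CHineq}.

Now let $\psi$ be smooth and suppose that equality holds. The set $E^{*}$ has
the same volume and the same $r_{+}$ as $E$, and it also gives equality. So it
minimizes $P-I(|\cdot|)$ among bounded sets. Let $\Sigma$ be a component of
$\partial E^{*}$ which meets the axis. Lemmas \ref{minimizer} and \ref{area}
together with \eqref{profile} yield
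\[
P(E^{*})\geq|\Sigma|\geq I(|E|)=P(E^{*}).
\]
Thus $\partial E^{*}=\Sigma$ and equality holds in \eqref{areaineq}. At a point
of $\Sigma$ with $r=r_{+}$ the tangent space is that of the slice. Hence the
tangential curvature at $r_{+}$ equals $c$, that is,
$\psi'^{2}+c\psi^{2}=1$ at $r_{+}$. By monotonicity this identity holds in all
of $[0,r_{+}]$, and so $\psi=\sn_{c}$ there.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
(i) Symmetrization maps $B_{r_{0}}$ to the corresponding set for the fibre
$\Sp^{n}$. By Lemma \ref{sym} we may therefore assume $F=\Sp^{n}$. Let
$|\Omega|\geq|B_{r_{0}}|$. By \eqref{upper}, Proposition \ref{CH} applies to
$\tilde N$. Together with Lemma \ref{transfer} and \eqref{ball} it gives
\begin{equation}\label{chain}
P(\Omega)\geq P_{\tilde g}(\tilde\Omega)\geq I(|\tilde\Omega|_{\tilde g})
\geq I(|\tilde B|_{\tilde g})=|S_{r_{0}}|.
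\end{equation}

(ii) If $\theta\geq0$, then $k$ is non-increasing by \eqref{kprime}, and
$-\vt''/\vt=k-\theta\leq k$. So \eqref{one} holds for every $r_{0}$, and the
inequality follows from (i).

Suppose that $P(\Omega)=|S_{r_{0}}|$, and assume first that $F=\Sp^{n}$. Then
equality holds throughout \eqref{chain}. By \eqref{ball} we have
$|\tilde\Omega|_{\tilde g}=|\tilde B|_{\tilde g}$. Hence
$|\Omega|=|B_{r_{0}}|$ and the integral in \eqref{volume} vanishes. Put
\[
r_{1}=\inf\{r>R_{0}:k(r)=k(r_{0})\}.
\]
By Lemma \ref{barrier} we have $\tvt<\vt$ in $(R_{0},r_{1})$, so
$B_{r_{1}}\subset\Omega$. If $r_{1}=r_{0}$, it follows that $\Omega=B_{r_{0}}$.

If $r_{1}<r_{0}$, then $\tvt=\vt$ in $[r_{1},R_{1})$, and thus $\tilde g$ is
smooth. Let $r_{2}\geq r_{0}$ be the essential supremum of $r$ on
$\tilde\Omega$. By Proposition \ref{CH} the set
$\{r\leq r_{2}\}\subset\tilde N$ is a ball of $\M_{c}$. The subset
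$\tilde\Omega$ gives equality in the classical isoperimetric inequality of
$\M_{c}$, so it is a geodesic ball. It contains $\{r<r_{1}\}$, hence its
boundary lies in $\{r_{1}\leq r\leq r_{2}\}$, where $\tilde g=\bar g$. If
$r_{2}=r_{0}$, then $\Omega=B_{r_{0}}$. Otherwise we are in the second
alternative.

For general $F$, equality holds in \eqref{symineq} and the preceding argument
applies to $\Omega^{*}$. If $\Omega^{*}$ is bounded by the slice, then so is
$\Omega$. If not, $\Omega^{*}$ is bounded by a geodesic sphere which is not a
slice, and $0<x<1$ on an interval. Then $F$ is the unit sphere by Lemma
\ref{sym}, and we are back in the first case.

(iii) Let $\phi$ be a first spherical harmonic. It has mean value zero, so it is
the normal velocity of a volume preserving variation of $S_{r_{0}}$. By
\eqref{iso} the second variation of area is non-negative:
\[
0\leq\int_{S_{r_{0}}}\Big(|\nabla\phi|^{2}
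-\big(|A|^{2}+\overline{\Ric}(\nu,\nu)\big)\phi^{2}\Big)
=n\Big(\frac{1-\vt'^{2}}{\vt^{2}}+\frac{\vt''}{\vt}\Big)\int_{S_{r_{0}}}\phi^{2}.
\]
Hence $\theta(r_{0})\geq0$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{main} settles the relation between stability and isoperimetry of
the slices for rotationally symmetric metrics with increasing warping function.
It needs no information on $\vt'''$, no lower curvature bound and no control at
infinity. Fibres with $\Ric_{\sigma}\geq(n-1)K\sigma$, $K>0$, as considered in
\cite{GLW}, are covered after rescaling $\sigma$, and the condition then reads
$\vt'^{2}-\vt\vt''\leq K$. If the fibre is not round, stability of the slices is
weaker than Assumption \ref{assB}, and we do not claim that the assumption is
necessary.

Two natural extensions are not reached by our argument. The first concerns
closed manifolds of revolution, such as prolate ellipsoids of higher dimension.
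There a competitor may contain both poles, and the volume lost in replacing both
polar caps is no longer controlled by \eqref{volume}. The second concerns
warped products with a radial density. A model of constant curvature and
constant density which is tangent along the given slice need not reduce the area
of the steep parts of a competitor, so the first claim of Lemma \ref{transfer}
breaks down. A statement containing both Theorem \ref{main} and the theorem of
Chambers would require a different comparison space.

\end{document}
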